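\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Instability and logarithmic lifetime of inter-site dark solitons in saturable waveguide arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dark solitons centered between two channels of a defocusing waveguide array (mode B) have been observed in lithium niobate, and their robustness has been attributed to saturation of the nonlinearity. Within coupled-mode theory we prove that photovoltaic saturation never stabilizes this mode: for every coupling and every intensity it has exactly one unstable eigenvalue. The same holds for a family of laws that includes square-root and logarithmic saturation. We also derive the photovoltaic growth rate at large intensity ratio $r$, uniformly in the coupling $C$. At fixed coupling it is asymptotic to $\pi^4C/(4\ln^2 r)$, and its supremum over all couplings decays as $1/\ln r$. The lifetime of mode B can thus be made arbitrarily long, but grows only logarithmically with intensity.
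\end{abstract}

\maketitle

A solitary wave on a lattice cannot be placed at an arbitrary position. In waveguide arrays and related periodic systems \cite{review} it is typically centered on a site (mode A) or midway between two sites (mode B), and the two states differ in stability. This difference decides whether a light-induced channel stays where it was written.

For bright solitons the outcome depends on the nonlinearity, and in saturable media the two modes exchange stability as the parameters vary \cite{bright}. For dark solitons in Kerr arrays, mode B was found to be unstable \cite{KKC} and mode A to be stable only at weak coupling \cite{JK}. Smirnov \emph{et al.} \cite{source} observed both dark modes in photovoltaic lithium niobate, and concluded from simulations that saturation makes mode B more robust. This raises the questions of whether a dark exchange of stability exists and how much can be gained by saturation.

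The closest later study is that of Fitrakis \emph{et al.} \cite{FKSF}. They treated the saturable lattice perturbatively at weak coupling, and followed it numerically to stronger coupling at the intensity ratio $r=1$. Mode B remained unstable, with a smaller growth rate than in the Kerr lattice. Existence of dark modes for general nonlinearities was proved by Herrmann \cite{Herrmann}. For the Kerr lattice, Pelinovsky and Kevrekidis \cite{PK} proved instability at weak coupling, and the opposite limit has recently been described by formal exponential asymptotics and multiprecision computation \cite{LKP,KAS}. The latter work shows why a general statement is delicate: the pinning force, whose sign is at issue, is exponentially small at strong coupling.

In this Letter we settle both questions for the saturable lattice. We prove that mode B is unstable at all couplings and intensities, and obtain its growth rate at strong saturation in closed form. To our knowledge neither result has been established before. No numerical input is used.

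The channels are labeled by $x\in X=\mathbb Z+\frac12$. Their amplitudes, with intensity measured in units of the dark irradiance, obey
\begin{equation}
i\partial_zE_x+C\Delta E_x-\beta g(|E_x|^2)E_x=0 ,
\label{model}
\end{equation}
where $\Delta E_x=E_{x+1}-2E_x+E_{x-1}$ and $C,\beta>0$. We consider the laws
\[
g(0)=0,\qquad g'(I)=(1+I)^{-q},\qquad 0<q\le2 .
\]
The photovoltaic law $I/(1+I)$ of Ref.~\cite{source} is $q=2$. The values $q=3/2$ and $q=1$ give $2-2/\sqrt{1+I}$ and $\ln(1+I)$.

Mode B on a background of intensity $r>0$ is a solution $E_x=\sqrt r\,u_xe^{-i\beta g(r)z}$ with $u$ odd, $u_x>0$ for $x>0$, and $u_x\to1$ as $x\to\infty$. With $b=\beta/C$ and $\rho=1-u^2$, it satisfies
\begin{equation}
-\Delta u=G(\rho)u,\qquad G(\rho)=b\,[g(r)-g(r-r\rho)]=\sum_{j\ge1}a_j\rho^j .
\label{stat}
\end{equation}
Here $G'(\rho)=a_1(1-s\rho)^{-q}$ with $s=r/(1+r)<1$. Thus all $a_j$ are positive, and the series converges for $|\rho|<1/s$.

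Replacing $u$ by $u+\xi$, with $\xi=\xi_1+i\xi_2\in\ell^2(X)$, and linearizing gives
\begin{equation}
\begin{gathered}
\dot\xi_1=L_-\xi_2,\qquad \dot\xi_2=-L_+\xi_1,\\
L_-=-\Delta-G(\rho),\qquad L_+=L_-+2u^2G'(\rho),
\end{gathered}
\label{lin}
\end{equation}
where the dot is the derivative with respect to $Cz$. Our results are the following.

\medskip\noindent
\emph{Theorem 1.} Let $0<q\le2$ and $C,\beta,r>0$. Mode B exists and is unique, and the spectrum of $L_+$ is strictly positive. The spectrum of (\ref{lin}) consists of two simple real eigenvalues $\pm\gamma$, $\gamma>0$, and a subset of the imaginary axis. Mode B is also unstable under the nonlinear evolution (\ref{model}).

\medskip\noindent
\emph{Theorem 2.} Let $q=2$, and let $\Gamma=C\gamma$ be the growth rate per unit length. Put
\[
\Lambda=\ln\frac{r}{1+b},\qquad \theta=\frac{\pi}{\sqrt{b\Lambda}},\qquad \chi=\frac{2\theta}{\sinh2\theta}.
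\]
As $\Lambda\to\infty$, uniformly in $b>0$,
\begin{equation}
\begin{gathered}
\Gamma=\frac{\pi^2\beta}{\Lambda}\,\Phi(\theta)\,[1+o(1)],\\
\Phi(\theta)=\frac{\tanh^2\theta}{32}\Bigl(1-\chi+\sqrt{1+6\chi+\chi^2}\Bigr)^2 .
\end{gathered}
\label{rate}
\end{equation}

\medskip
The main step toward Theorem 1 is the positivity of $L_+$. We construct the profile from binomial distributions, which controls its Fourier transform, and show that the lattice violates the Leibniz rule with a definite sign. Positivity in Fourier space is a known tool for continuum solitary waves \cite{Albert}. Here it determines the sign of the pinning force without requiring its size.

We begin with the profile. Write $\nabla f(x)=f(x+\frac12)-f(x-\frac12)$ and $Mf(x)=\frac12[f(x+\frac12)+f(x-\frac12)]$, so that $\Delta=\nabla^2=4(M^2-1)$. On either lattice $\mathbb Z$ or $X$, set $\hat f(k)=\sum_xf_x\cos kx$ for even $f$ and $\hat f(k)=\sum_xf_x\sin kx$ for odd $f$. The inverse transforms are $\pi^{-1}\int_0^\pi\hat f\cos kx\,dk$ and $\pi^{-1}\int_0^\pi\hat f\sin kx\,dk$.

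\medskip\noindent
\emph{Lemma 1.} Mode B exists and is unique. It is increasing, $\rho_x=O(x^{-2})$, and
\begin{equation}
u_x=\frac1\pi\int_0^\pi m(k)\sin kx\,dk ,
\label{um}
\end{equation}
where $m(k)\le\pi/k$. Both $m$ and $\hat\rho$ are positive and decreasing on $(0,\pi)$.

\medskip
To prove this, let $B_N(x)=2^{-N}\binom{N}{N/2+x}$ on $\mathbb Z+N/2$, so that $\hat B_N=\cos^N(k/2)$ and $MB_N=B_{N+1}$. Let $\mathcal B_N$ be the closed cone of nonnegative combinations of $B_N,B_{N-2},\dots$, with $\mathcal B_{-1}=\{0\}$. For $n,n',x$ in the same lattice and $|x|\le\min(n,n')$, Vandermonde's formula
$\sum_j\binom{n-x}{j-x}\binom{n'+x}{n'-j}=\binom{n+n'}{n'-x}$ gives
\[
\frac{(n+n')!}{(n+x)!(n-x)!(n'+x)!(n'-x)!}
=\sum_{j=|x|}^{\min(n,n')}\frac1{(n-j)!(n'-j)!(j+x)!(j-x)!},
\]
an identity familiar from Bailey's lemma \cite{Andrews}. Hence
\begin{equation}
\mathcal B_N\,\mathcal B_{N'}\subset\mathcal B_{\min(N,N')}
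\label{prod}
\end{equation}
for $N,N'$ of equal parity.

Let $e_N$ be the odd sequence with $\nabla e_N=2B_N$. It has limits $\pm1$ and satisfies $Me_N=e_{N+1}$. Direct calculation gives
\begin{equation}
-\Delta e_N=-2\nabla B_N=\frac{8x}{N+1}B_{N+1}=4(e_N-e_{N+2}).
\label{rec}
\end{equation}
Since $e_N\to0$ pointwise as $N\to\infty$, telescoping (\ref{rec}) expresses $e_N$ as $x$ times a nonnegative series in $B_{N+1},B_{N+3},\dots$. By (\ref{prod}), multiplication by $e_N$ therefore maps any cone $\mathcal B_{N'}$ on the same lattice into $x\mathcal B_{N'}$.

Let $\Sigma_j$ be the convex hull of $e_0,e_2,\dots,e_{2j}$, and take $u\in\Sigma_j$. Then $\nabla u\in\mathcal B_{2j}$ and $-\nabla\rho=2(Mu)\nabla u\in x\mathcal B_{2j}$. As $\rho$ has finite support and $xB_0=0$, Eq.~(\ref{rec}) gives $\rho\in\mathcal B_{2j-1}$. It follows that $G(\rho)\in\mathcal B_{2j-1}$ and $G(\rho)u\in x\mathcal B_{2j-1}$. Using (\ref{rec}) again,
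\[
G(\rho)u=-\Delta\sum_{i<j}\tau_ie_{2i},
\]
with unique coefficients $\tau_i\ge0$ that depend continuously on $u$. Put $\tau=\sum_i\tau_i$. By Brouwer's theorem the map
\[
u\mapsto\frac{\sum_i\tau_ie_{2i}+\max(1-\tau,0)\,e_{2n}}{\max(1,\tau)}
\]
has a fixed point in $\Sigma_n$. If $\tau\ge1$ there, then $u\in\Sigma_j$ implies $u\in\Sigma_{j-1}$ for each $j\ge1$. This forces $u=e_0$, for which $\tau=0$, a contradiction. Thus $\tau<1$, and the fixed point solves
\begin{equation}
-\Delta u=G(\rho)u-(1-\tau)\Delta e_{2n}.
\label{approx}
\end{equation}

The last term, including its sign, is nonnegative for $x>0$ and tends to zero as $n\to\infty$. For $y\in X$, $y\ge3/2$, multiply (\ref{approx}) by $\sin(\pi x/y)$ and sum by parts over $0<x<y$. The boundary term at the origin vanishes by oddness, and the one at $y$ has a favorable sign. Since $\rho$ is nonincreasing for $x>0$, we obtain
\[
a_1\rho_y\le G(\rho_y)\le4\sin^2(\pi/2y)\le\pi^2/y^2 ,
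\]
uniformly in $n$. A subsequence therefore converges pointwise to an odd nondecreasing solution of (\ref{stat}) with limits $\pm1$, and $\rho$ and $\nabla u$ converge in $\ell^1$. The limit has $u_{1/2}>0$, since otherwise the recurrence would give $u\equiv0$.

The transforms of $\rho$ and $\nabla u$ are uniform limits of polynomials in $\cos(k/2)$ with nonnegative coefficients. On $(0,\pi)$ they are thus nonzero power series of the same kind, and hence positive and nonincreasing. Equation~(\ref{um}) holds with $m=\widehat{\nabla u}/[2\sin(k/2)]$, and $m\le\pi/k$ because $\widehat{\nabla u}\le2$.

Uniqueness follows by the usual comparison argument. Given two different modes B, label them so that $\nu=\sup\tilde u/u>1$. The supremum is attained at some $x>0$. There $\nu u-\tilde u$ vanishes and is nonnegative on both neighbors, so $\Delta(\nu u-\tilde u)\ge0$. But (\ref{stat}) gives $\Delta(\nu u-\tilde u)=\tilde u[G(1-\tilde u^2)-G(1-u^2)]<0$. This proves Lemma 1.

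Next we construct a substitute for the translation mode. Let $\mathcal E$ and $\mathcal O$ be the closed cones of even and odd real sequences in $\ell^2(X)$ whose transforms are nonnegative on $(0,\pi)$. For $f$ even or odd, respectively,
\[
\widehat{\rho f}(k)=\frac1{2\pi}\int_0^\pi\hat f(p)\,[\hat\rho(k-p)\pm\hat\rho(k+p)]\,dp .
\]
On $X$ one has $\hat\rho(2\pi-k)=-\hat\rho(k)$. Moreover,
\begin{equation}
|k-p|\le\min(k+p,\,2\pi-k-p)\qquad(0<k,p<\pi).
\label{tri}
\end{equation}
Both kernels are therefore nonnegative by Lemma 1, and multiplication by $\rho$ preserves $\mathcal E$ and $\mathcal O$.

Let $D$ be the band-limited derivative, which acts as $d/dx$ on $e^{ikx}$ for $|k|<\pi$. It is $\nabla$ followed by the bounded Fourier multiplier $k/[2\sin(k/2)]$. It is thus defined whenever $\nabla f\in\ell^2$, and it commutes with $\Delta$. Set $v=Du$. Then $\hat v=km>0$, so $v\in\mathcal E$. In a continuum $L_+v$ would vanish.

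\medskip\noindent
\emph{Lemma 2.} The transform of $L_+v$ is strictly positive almost everywhere on $(0,\pi)$.

\medskip
For $\pi<k<2\pi$ and $k'=2\pi-k$, we have $\sin kx=\sin k'x$ and $\cos kx=-\cos k'x$ on $X$. Consequently
\[
(D-d/dx)\sin kx=2\pi\cos k'x,\qquad (D-d/dx)\cos kx=2\pi\sin k'x .
\]
For $w\in\mathcal O$ or $w=u$ (with $\hat u=m$), define
\[
\eta=2uDu-D(u^2),\qquad Z(w)=D(\rho w)-\rho Dw-wD\rho .
\]
Insert the Fourier integrals of the factors. Only pairs of wave numbers whose sum exceeds $\pi$ contribute, and we find for $0<k<\pi$
\begin{align}
\hat\eta(k)&=\int_0^k m(\pi-p)\,m(\pi-k+p)\,dp,\label{eta}\\
\widehat{Z(w)}(k)&=\int_0^k\hat w(\pi-p)\,\hat\rho(\pi-k+p)\,dp.\label{Z}
\end{align}
Thus $Z(w)\in\mathcal E$, and the transform of $Z(u)$ is strictly positive. Since $m$ is positive and decreasing, $\hat\eta$ is positive and increasing on $(0,\pi)$. It is odd and satisfies $\hat\eta(2\pi-k)=\hat\eta(k)$. By (\ref{tri}), the kernel in
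\[
\widehat{\eta w}(k)=\frac1{2\pi}\int_0^\pi\hat w(p)\,[\hat\eta(p+k)+\hat\eta(p-k)]\,dp
\]
is nonnegative, so $\eta w\in\mathcal E$ as well.

The singularity of $m$ at $k=0$ does not affect these conclusions. Replace $m$ by $\min(m,n)$ in (\ref{um}), keeping $\rho$ fixed. The resulting sequences $u^{(n)}\in\mathcal O$ are uniformly bounded, as is seen by splitting the integral at $k=1/|x|$ and applying the second mean value theorem. They converge pointwise to $u$, and $\nabla u^{(n)}\to\nabla u$ in $\ell^2$. Dominated convergence, together with $\nabla(f^2)=2(Mf)\nabla f$, gives $\ell^2$ convergence of the approximations to $\eta$, $Z(u)$, $\eta u$ and $\rho u$. The integrals (\ref{eta}) and (\ref{Z}) converge monotonically. In particular $\rho u\in\mathcal O$.

Because $D\rho=-D(u^2)$, we have shown that
\[
F(w):=D(\rho w)-\rho Dw+2uvw=Z(w)+\eta w\in\mathcal E .
\]
Now put $F_j=D(\rho^ju)-\rho^jv+2j\rho^{j-1}u^2v$. These sequences satisfy
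\[
F_1=F(u),\qquad F_j=F(\rho^{j-1}u)+\rho F_{j-1}\quad(j\ge2).
\]
By induction all $F_j$ lie in $\mathcal E$, and $\hat F_1>0$. Applying $D$ to (\ref{stat}) gives $L_+v=\sum_ja_jF_j$, with convergence in $\ell^2$. Lemma 2 follows.

To deduce that $L_+$ is positive, we need a comparison principle in Fourier space. The direct approach would use the Taylor coefficients in $\rho$ of the potential $G-2(1-\rho)G'$. For the photovoltaic law, however, its linear coefficient is $a_1(3-4s)$, which becomes negative when $r>3$. This excludes the ratio $r=8$ used in Ref.~\cite{source}. We therefore first multiply by
\[
h(\rho)=1-P(\rho)=(1-s\rho)^{\max(q-1,0)} .
\]
Since $q\le2$, both $P$ and $1/h$ have nonnegative Taylor coefficients. We obtain
\begin{equation}
hL_+=-\Delta+2a_1-K,\qquad K=P(\rho)(-\Delta)+Q(\rho),
\label{split}
\end{equation}
with $Q=2a_1+h\,[G-2(1-\rho)G']$.

The series $Q$ also has nonnegative coefficients. For $q\le1$ this holds because $h=1$ and the coefficients of $G'$ are nonincreasing. For $1<q\le2$ it follows from the explicit form
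\[
Q=\frac{a_1P}{s(q-1)}+\frac{2a_1(1-s)\rho}{1-s\rho}.
\]
The operator $-\Delta$ multiplies transforms by $4\sin^2(k/2)\ge0$. Hence both $K$ and multiplication by $1/h$ preserve $\mathcal E$.

Suppose now that $\inf\operatorname{spec}L_+\le0$. By continuity, the bottom of the spectrum of $L_++\lambda/h$ equals zero for some $\lambda\ge0$. The essential spectrum starts at $2a_1+\lambda>0$, so zero is an eigenvalue. Its eigenvector $\psi$ is a ground state, hence unique up to a factor, positive and even. By (\ref{split}), $(-\Delta+2a_1+\lambda)\psi=K\psi$.

Define $\phi\in\mathcal E$ by $\hat\phi=|\hat\psi|$. Since $\phi\pm\psi\in\mathcal E$,
\[
\widehat{K\phi}\ge|\widehat{K\psi}|=[4\sin^2(k/2)+2a_1+\lambda]\,\hat\phi .
\]
Thus $-(hL_++\lambda)\phi\in\mathcal E$, and therefore $-(L_++\lambda/h)\phi\in\mathcal E$. Scalar products of elements of $\mathcal E$ are nonnegative by Parseval's identity. Pairing with $v$ and using Lemma 2 gives
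\[
0\ge\langle v,(L_++\lambda/h)\phi\rangle\ge\langle L_+v,\phi\rangle>0 .
\]
This contradiction proves that $L_+$ is strictly positive.

The rest of Theorem 1 is a standard eigenvalue count, compare Ref.~\cite{PK}. For odd real $w$, the equation $L_-u=0$ gives
\[
\langle w,L_-w\rangle=2\sum_{x>0}u_xu_{x+1}\Bigl(\frac{w_{x+1}}{u_{x+1}}-\frac{w_x}{u_x}\Bigr)^2\ge0 .
\]
The same formula holds for even sequences that vanish at $x=\pm\frac12$. So $L_-$ is nonnegative on a subspace of codimension one. Its form is negative on $e^{-\varepsilon|x|}$ for small $\varepsilon>0$, because $\sum_xG(\rho_x)>0$. Hence the negative spectrum of $L_+^{1/2}L_-L_+^{1/2}$ is a single simple eigenvalue $-\gamma^2$.

The square of the generator of (\ref{lin}) is $\operatorname{diag}(-L_-L_+,-L_+L_-)$, and each block is similar to $-L_+^{1/2}L_-L_+^{1/2}$. The map $\xi_2\mapsto-\xi_2$ reverses the sign of the generator, so the spectrum is as stated. Finally, the nonlinear equation for $\xi$ is a smooth ordinary differential equation in $\ell^2$. An equilibrium of a $C^2$ vector field on a Banach space is Lyapunov unstable if its linearization has spectrum in the open right half-plane \cite{DK}. A constant phase rotation cannot remove this instability, since the background fixes the phase. This completes the proof of Theorem 1.

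We now turn to the size of the instability for $q=2$. All estimates below are uniform in $b$ as $\Lambda\to\infty$. The field $A=\sqrt r\,u$ satisfies
\[
-\Delta A=b\Bigl[\varphi(A)-\frac{A}{1+r}\Bigr],\qquad \varphi(A)=\frac A{1+A^2}.
\]
For $x>0$ its slopes $\sigma_x=A_x-A_{x-1}$ are nonnegative and nonincreasing, and $x\sigma_x\le A_x\le x\sigma_{1/2}$. Multiply the equation at $y$ by $A_{y+1}-A_{y-1}$ and sum over $y\ge x$:
\[
\frac{\sigma_x^2}{b}=\varphi(A_x)\sigma_x-\frac{r-A_xA_{x-1}}{1+r}
+\sum_{y\ge x}[\varphi(A_y)+\varphi(A_{y+1})]\,\sigma_{y+1}.
\]
The first two terms are each at most 2 in modulus. The sum is the trapezoidal approximation to $2\int_{A_x}^{\sqrt r}\varphi\,dA$. Since $|\varphi''(A)|\le2/A^3$ and $\sigma_{y+1}\le A_y/y$, its error is at most $\sum_{y>0}(3y^3)^{-1}<\infty$. Therefore
\begin{equation}
\sigma_x^2=b\Bigl[\ln\frac{1+r}{1+A_x^2}+O(1)\Bigr].
\label{slope}
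\end{equation}

Put $\sigma=\sqrt{b\Lambda}=\pi/\theta$ and $\mu=\min(1,\sigma)$, and let $R$ be the smallest point of $X$ above $\Lambda^{3/4}/\mu$. Either $\sigma_{1/2}^2\le b$, or $1+A_{1/2}^2\ge(1+b)/4$ and we apply (\ref{slope}). In both cases $\sigma_{1/2}^2\le b[\Lambda+O(1)]$. For $0<x\le R$ this implies $1+A_x^2=O((1+b)\Lambda^{5/2})$, and (\ref{slope}) then gives $\sigma_x^2\ge b[\Lambda-O(\ln\Lambda)]$. The core is thus asymptotically linear:
\begin{equation}
A_x=\sigma x\,[1+o(1)]\qquad(|x|\le R).
\label{core}
\end{equation}

Write $L_\pm=-\Delta\pm W_\pm$, where
\[
W_-=\frac{b}{1+A^2}-\frac b{1+r},\qquad
W_+=\frac{b\,(A^2-1)}{(1+A^2)^2}+\frac b{1+r},
\]
so that $|W_\pm|\le2b/(1+A^2)$. The partial fraction expansion of $\tanh$, and its derivative with respect to $\sigma$, give
\[
\sum_{x\in X}\frac{b}{1+\sigma^2x^2}=b\theta\tanh\theta=:\alpha,\qquad
\sum_{x\in X}\frac{b\,(\sigma^2x^2-1)}{(1+\sigma^2x^2)^2}=\alpha\chi .
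\]
The ratio $\alpha\Lambda/\mu$ lies between two positive constants. Hence $\alpha\to0$ and $\alpha R\to0$. By (\ref{core}) and the monotonicity of $A$,
\begin{equation}
\sup_{|x|\ge R}|W_\pm|=O(\Lambda^{-1}R^{-2})=o(\alpha^2),
\label{tail}
\end{equation}
and likewise $b/(1+r)=o(\alpha^2)$.

Replacing $A_x$ by $\sigma x$ in the core changes $W_\pm$ by $o(1)\,b/(1+\sigma^2x^2)$. The parts of the two series with $|x|>R$ are $O(\Lambda^{-1}R^{-1})=o(\alpha)$. Summing over $|x|\le R$, we therefore have
\begin{equation}
\sum W_-=\alpha[1+o(1)],\qquad\sum W_+=\alpha[\chi+o(1)],\qquad\sum|W_\pm|=O(\alpha).
\label{sums}
\end{equation}

On the length scale $1/\alpha$ the soliton thus acts as a point defect, and we can proceed as for weakly bound states in one dimension \cite{Simon}. We look for an eigenvalue $\gamma=t^2\alpha^2/2$ with $\frac14\le t\le1$. Equation~(\ref{lin}) becomes
\begin{equation}
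(-\Delta-i\gamma)\xi=-W\xi,\qquad W\xi:=W_+\xi_1-iW_-\xi_2 .
\label{eig}
\end{equation}
Equivalently $\xi=T\xi$, with the real-linear operator
\[
(T\xi)_x=-\sum_y\frac{e^{-\kappa|x-y|}}{2\sinh\kappa}\,(W\xi)_y .
\]
Here $2\cosh\kappa-2=-i\gamma$ and $\operatorname{Re}\kappa>0$, so $2\kappa=(1-i)t\alpha[1+o(1)]$.

On $\ell^1(X)$ we use the norm $\|\xi\|_\infty+\alpha\|\xi\|_1$. Define the real-linear maps $V:\ell^1\to\mathbb C$ and $U:\mathbb C\to\ell^1$ by
\[
V\xi=\frac1\alpha\sum_{|y|\le R}(W\xi)_y,\qquad
(Uf)_x=-\frac{\alpha\,e^{-\kappa|x|}}{2\sinh\kappa}\,f .
\]
Both are uniformly bounded, and $T'=T-UV$ has norm $o(1)$. Indeed, the resolvent kernel has absolute row and column sums $O(\alpha^{-2})$, so the sites $|y|>R$ contribute $o(1)$ by (\ref{tail}). For $|y|\le R$, we use (\ref{sums}) and
\[
|e^{-\kappa|x-y|}-e^{-\kappa|x|}|=O(\alpha R)\,|e^{-\kappa|x|}| .
\]

A nonzero solution of $\xi=T\xi$ therefore exists whenever the real $2\times2$ determinant $d(t)=\det[1-V(1-T')^{-1}U]$ vanishes. This determinant is continuous in $t$. In the core $Uf=-[(1+i)/(2t)+o(1)]f$, so (\ref{sums}) gives, uniformly in $t$,
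\begin{align*}
d(t)&=\det\begin{pmatrix}1+\chi/(2t)&-\chi/(2t)\\-1/(2t)&1-1/(2t)\end{pmatrix}+o(1)\\
&=1-\frac{1-\chi}{2t}-\frac{\chi}{2t^2}+o(1).
\end{align*}
Since $0<\chi<1$, the explicit part has derivative at least $\frac12$ on $[\frac14,1]$. It vanishes at
\[
t_0=\tfrac14\Bigl(1-\chi+\sqrt{1+6\chi+\chi^2}\Bigr)\in\bigl[\tfrac12,\tfrac1{\sqrt2}\bigr].
\]
Hence $d$ has a zero at $t_0+o(1)$. This yields a positive eigenvalue with an eigenvector in $\ell^1\subset\ell^2$, and by Theorem 1 it is the only unstable one. Finally $C\alpha^2=\pi^2\beta\tanh^2\theta/\Lambda$, which gives (\ref{rate}) and proves Theorem 2.

Formula (\ref{rate}) allows a direct comparison with the Kerr lattice. At a prescribed index change of the background, the Kerr problem does not depend on the intensity. In the photovoltaic lattice with $C$ and $\beta$ fixed, that index change tends to the constant $\beta$ as $r\to\infty$, while $\theta\to0$ and $\Phi\sim\theta^2/4$. Thus
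\begin{equation}
\Gamma\sim\frac{\pi^4C}{4\ln^2r}.
\label{fixed}
\end{equation}
The lifetime $1/\Gamma$ grows without bound, and to leading order it is independent of the strength of the nonlinearity.

In the opposite regime $\theta\to\infty$ we have $\Phi\to\frac18$, so $\Gamma\sim\pi^2\beta/(8\ln r)$. At strong saturation the growth rate therefore does not vanish as $C\to\infty$, unlike the rate computed for $r=1$ in Ref.~\cite{FKSF}. This is consistent with the known instability of dark solitons in saturable bulk media \cite{PKA}.

The worst case over all couplings also follows. For $b\le\ln^2r$ we have $\Lambda\sim\ln r$, and Theorem 2 applies with $\theta$ ranging from $o(1)$ to infinity. For larger $b$, note that $0\le W_-\le W_-(\frac12)=3-A_{3/2}/A_{1/2}\le2$ and $|W_+|\le W_-+2b/(1+r)$. Equation~(\ref{eig}) and $\|(-\Delta-i\gamma)\xi\|_2\ge\gamma\|\xi\|_2$ then give $\Gamma\le2C+2\beta/(1+r)=o(\beta/\ln r)$. Altogether, as $r\to\infty$,
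\begin{equation}
\sup_{C>0}\Gamma\sim\frac{\pi^2\beta}{\ln r}\,\sup_{\theta>0}\Phi(\theta),\qquad
\tfrac18\le\sup_{\theta>0}\Phi(\theta)\le\tfrac14 .
\label{worst}
\end{equation}

These results concern the infinite coupled-mode lattice with instantaneous response, whereas the simulations of Ref.~\cite{source} use a beam propagation method. Within the lattice model, Theorem 1 covers their value $r=8$. Theorem 2 is asymptotic, and we claim no numerical accuracy for it at that intensity. Laws with $q>2$ are not covered, because the multiplier in (\ref{split}) then loses its sign property.

In summary, the inter-site dark soliton of a photovoltaic array has exactly one unstable eigenvalue at every coupling and intensity, so the stabilization of mode B known for bright solitons has no dark counterpart in this model. Saturation nevertheless slows the instability, by the sharp logarithmic laws (\ref{rate}), (\ref{fixed}) and (\ref{worst}). A light-induced channel based on mode B should accordingly be designed for a propagation length of order $1/\Gamma$, which can be extended indefinitely but only at a steep cost in intensity.

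\end{document}
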